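\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{subsec}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\et}{\tilde{\mathrm{e}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\half}{\tfrac12}
\newcommand{\Km}{\mathcal{K}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Dtil}{\wt{D}}
\newcommand{\Wtil}{\wt{W}_0}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\zz}{\mathrm{z}}
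\newcommand{\gl}{\mathfrak{g}}
\newcommand{\kl}{\mathfrak{k}}
\newcommand{\tl}{\mathfrak{t}}
\newcommand{\zl}{\mathfrak{z}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\inn}{inn}

\title[Real Galois cohomology via the Gauss decomposition]
{Galois cohomology of a real reductive group\\ via the Gauss decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real Galois cohomology, Kac labeling, Gauss decomposition, component group}
\subjclass{Primary: 11E72, 20G10, 20G20}

\begin{document}

\begin{abstract}
Let $\GG$ be a connected reductive $\R$-group.
Borovoi and Timashev described $\Ho^1(\R,\GG)$ as a set of orbits
of reductive Kac labelings, and $\pi_0\GG(\R)$ as the stabilizer of a Kac labeling.
We give short proofs of both theorems from textbook facts.
Cocycles are diagonalized by the Gauss decomposition,
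and one explicit family of group elements provides
both the equivalences between diagonal cocycles and the components of $\GG(\R)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout, an $\R$-group is a pair $\GG=(G,\sigma)$, where $G$ is a complex linear
algebraic group and $\sigma$ is an anti-regular involution of $G$.
A cocycle is an element $z\in G$ with $z\,\sigma(z)=1$,
and $\Ho^1(\R,\GG)$ is the set of cocycles modulo the relation $z\sim g\,z\,\sigma(g)^{-1}$.

\begin{subsec}
Let $\GG$ be connected and reductive.
The set $\Ho^1(\R,\GG)$ was determined by Borel and Serre \cite{BS} when $\GG$ is compact.
Borovoi \cite{B88}, \cite{B22} identified it in general with $\Ho^1(\R,\TT)/W_0$,
for a twisted action of a Weyl group $W_0$ on the cohomology of a fundamental torus $\TT$.
Building on Kac \cite{Kac} and on Onishchik and Vinberg \cite{OV},
Borovoi and Timashev turned this into a combinatorial description,
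first for semisimple groups \cite{BT1} and then for reductive groups \cite[Theorem 7.14]{BT2}.
The latter result is Theorem \ref{t:H1} below.

Their proof starts from Borovoi's theorem, which in \cite{B22} rests on
the classification of real tori, the Jordan decomposition,
centralizers of semisimple elements, and the conjugacy of maximal compact subgroups.
The twisted action is then made affine in several stages \cite[Sections 4--8]{BT1}:
it is lifted to an action of an auxiliary group on elements of order at most two,
moved to a coset in a disconnected group, and pulled back to the Lie algebra.
Finally, a fundamental domain is described separately for three kinds of
$\R$-simple groups \cite[Sections 9--12]{BT1}.

We reach the affine action directly, with no use for Borovoi's theorem,
the twisted action, or the intermediate stages. There are two steps.
First, by Zariski density every cohomology class meets the big Bruhat cell,
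and a cocycle in the big cell has the form $u\,t\,\sigma(u)^{-1}$ with $t$ in the torus
(Lemma \ref{l:Gauss}). For the unitary group this is Lagrange's diagonalization
of a Hermitian form.
Second, we solve the equation expressing that two diagonal cocycles are cohomologous.
Up to a connected group, its solutions in the compact form are the elements
\[ \nu(-1)\,n_w, \]
where $\nu$ is a cocharacter and $n_w$ is a suitable lift of $w\in W_0$
(Lemma \ref{l:key}). These elements visibly act on logarithms by affine maps.
A single lattice argument then gives the fundamental domain in all cases.
\end{subsec}

\begin{subsec}
The other main result of \cite{BT2} (Theorems 0.5 and 9.2 there)
computes the group $\pi_0\GG(\R)$.
Its proof uses Cartan's theorem that $\GG(\R)$ is connected for simply connected
semisimple $\GG$, and a computation of the action of the cohomology of the center.
A different formula, in terms of a maximal split torus, is due to Timashev \cite{Ti};
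its short proof by Borovoi and Gabber \cite{BG} quotes theorems of Cartan and Matsumoto.
We deduce the result of \cite{BT2} from the same Lemma \ref{l:key}
(Theorem \ref{t:pi0}). Cartan's theorem comes out as a special case,
and the elements $\nu(-1)n_w$ give explicit representatives of the components.
\end{subsec}

\begin{subsec}
Several ingredients are taken from earlier work.
That every class comes from a fundamental torus is due to Kottwitz
\cite[Lemma 10.2]{Ko}, following Shelstad.
We know no reference for the proof by the Gauss decomposition,
but it is close in spirit to Wolf's study of open orbits on flag varieties \cite{Wo}.
The passage to the compact form by the polar decomposition is that of
\cite{BS} and \cite{AT}.
Conjugating inside a twisted centralizer, as in Lemma \ref{l:key}(iii),
is a classical device \cite{dS}, also used in \cite{B22}.
The root system of Lemma \ref{l:Sigma} is well known in the theory of
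twisted conjugacy classes; see \cite{MW} and \cite{Re}.
In Theorem \ref{t:pi0}, the connecting map is the one of \cite{BT2},
and the last step adapts Steinberg's argument for connectedness of centralizers \cite{St}.
The translation from orbits to labelings in Section \ref{s:H1} follows \cite{BT2}.
None of the results of these papers is assumed.

Section \ref{s:Kac} sets up Kac labelings.
The heart of the proof is Section \ref{s:cocycles}.
The two theorems are stated and deduced in Sections \ref{s:H1} and \ref{s:pi0},
and Section \ref{s:ex} has two examples.
\end{subsec}

\begin{subsec}{\bf Notation and conventions.}
\begin{itemize}
\item $G$ is a connected reductive $\C$-group, $T\subseteq B$ are a maximal torus and
a Borel subgroup, and $U$, $U^-$ are the unipotent radicals of $B$ and of its opposite.
\item $X$ and $X^\vee$ are the character and cocharacter lattices of $T$,
and $\Sm$ is the set of simple roots.
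The root, coroot, and coweight lattices are $Q$, $Q^\vee$, and $P^\vee$.
\item $V=X^\vee\otimes\R\subseteq\tl$. We have $V=V^\sss\oplus V^\zz$,
where $V^\sss$ is spanned by the coroots and $V^\zz$ is the common kernel of the roots.
\item $\Lambda^\vee=X^\vee\cap V^\zz$. The lattice $M\subseteq X$ consists of the characters
vanishing on $V^\sss$, and $M^\vee\subseteq V^\zz$ is its dual.
Thus $Q^\vee\oplus\Lambda^\vee\subseteq X^\vee\subseteq P^\vee\oplus M^\vee$,
and we write $\nu=\nu_P+\nu_M$ for $\nu\in X^\vee$.
\item $\e(x)=\exp2\pi ix$ for $x\in\tl$. The kernel of $\e$ is $X^\vee$,
and $\nu(-1)=\e(\nu/2)$. Our $x\in V$ is written $ix$ in \cite{BT2}.
\item $\sigma_c$ is a compact real structure on $G$ preserving $T$,
and $K=G^{\sigma_c}$, $\kl=\Lie K$. Then $K\cap T=\e(V)$ and $\sigma_c(U)=U^-$.
\item $\tau$ is an automorphism of $(G,T,B)$ with $\tau^2=1$ that commutes with $\sigma_c$
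and preserves a pinning: $\tau v_\alpha=v_{\tau\alpha}$ for certain
$0\ne v_\alpha\in\gl_\alpha$, $\alpha\in\Sm$.
We fix an inner product on $i\kl\supseteq V$ invariant under $K$ and $\tau$.
\item $V_0=V^\tau$, $V_0^\sss=V_0\cap V^\sss$, and $\bar x=\half(x+\tau x)$ for $x\in V$.
\item For a lattice $L^\vee\subseteq V$ as above, $L_0^\vee=L^\vee\cap V_0$ and
$\wt L_0^\vee=\{\bar\nu\mid\nu\in L^\vee\}\subseteq\half L_0^\vee$.
The restrictions of $X$, $Q$, $M$, $\Sm$ to $V_0$ are $X_0$, $Q_0$, $M_0$, $\ov\Sm$.
\end{itemize}
\end{subsec}

\begin{subsec}{\bf Standard facts.}
Besides basic properties of roots and Weyl groups, we use the following.
\begin{enumerate}
\item[(A)] The product map $U\times T\times U^-\to G$ is injective and has Zariski open image.
The real points of a connected $\R$-group are Zariski dense \cite[14.14 and 18.3]{Bo}.
\item[(B)] The map $K\times i\kl\to G$, $(k,Y)\mapsto k\exp Y$, is bijective
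\cite[Section 5.2]{OV}.
\item[(C)] In a connected compact Lie group, the exponential map is surjective,
and every element of the Lie algebra is conjugate into the Lie algebra of a given maximal torus.
The reflection in the kernel of any root belongs to the Weyl group \cite[Chapter IV]{Kn}.
\item[(D)] The affine Weyl group of a reduced root system is the semidirect product
of the coroot lattice and the Weyl group. Each of its orbits meets the closed fundamental alcove
exactly once. The stabilizer of a point $x$ is generated by the reflections in the
hyperplanes $a=a(x)$, for the roots $a$ with $a(x)\in\Z$ \cite[V.3.3 and VI.2]{Bou}.
\end{enumerate}
\end{subsec}

\section{Restricted roots and Kac labelings}\label{s:Kac}

\begin{subsec}
For $x\in V_0$, put $\theta_x=\inn(\e(x))\circ\tau$,
and let $K_x$ be the identity component of the fixed group $K^{\theta_x}$.
Let $\xi\in V_0$ be the sum of the positive coroots.
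Its centralizer in $G$ is $T$. Hence $A=\e(V_0)$ is a maximal torus of every $K_x$.

Let $W_0$ be the Weyl group of $(K_0,A)$.
Choose representatives $n_w\in K_0$ of its elements, with $n_1=1$.
They are fixed by $\tau$, and they normalize $T$, the centralizer of $A$.
So $W_0$ is a subgroup of the Weyl group of $G$, and its action on $V$ commutes with $\tau$.
In particular, it fixes $V^\zz$ pointwise, and
\begin{equation}\label{e:wnu}
w\nu-\nu\in Q^\vee\quad\text{and}\quad w\bar\nu-\bar\nu\in\wt Q_0^\vee
\qquad(w\in W_0,\ \nu\in P^\vee\oplus M^\vee).
\end{equation}
\end{subsec}

\begin{lemma}\label{l:W0}
The group $W_0$ is generated by the reflections $s_\beta$ of $V_0$
in the hyperplanes $\ker\beta$, $\beta\in\ov\Sm$.
If $g\in G$ and $\Ad(g)\xi\in V_0$, then $g\in Tn_w$ for some $w\in W_0$.
\end{lemma}

\begin{proof}
If $\beta$ is the restriction of $\alpha\in\Sm$, then $v_\alpha+v_{\tau\alpha}$
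is a nonzero $\tau$-fixed vector of weight $\beta$. So $s_\beta\in W_0$ by (C).
Put $y=\Ad(g)\xi$. In the group generated by the $s_\beta$,
choose $w$ maximizing $(w^{-1}y,\xi)$.
Then $\beta(w^{-1}y)\ge0$ for all $\beta\in\ov\Sm$, since otherwise applying $s_\beta$
would increase this product. Thus $w^{-1}y$ is dominant and conjugate to $\xi$,
hence equal to $\xi$, and $n_w^{-1}g\in T$.
Taking for $g$ a representative of any element of $W_0$ gives the first assertion.
\end{proof}

By the lemma, $W_0$ is the quotient by $T$ of the normalizer of $A$ in $G$, as in \cite{BT2}.
For $\beta\in\ov\Sm$, the restriction of $\alpha\in\Sm$, put
$b_\beta=\ov{\alpha^\vee}$ and $c_\beta=2/\beta(b_\beta)$.
Then $c_\beta$ is $1$, $2$, or $4$, according as $\tau\alpha$ is
equal, orthogonal, or adjacent to $\alpha$.

\begin{lemma}\label{l:Sigma}
The set $\Sigma=\{w(c_\beta\beta)\mid w\in W_0,\ \beta\in\ov\Sm\}$ is a reduced root system
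in the dual of $V_0^\sss$, with simple roots $c_\beta\beta$,
Weyl group $W_0$, and coroot lattice $\wt Q_0^\vee$.
\end{lemma}

\begin{proof}
The $b_\beta$ form a basis of the $W_0$-stable lattice $\wt Q_0^\vee$.
Since $b_\beta\perp\ker\beta$, we have $s_\beta(x)=x-c_\beta\beta(x)b_\beta$.
Every vector $b$ of the finite set $\Sigma^\vee=\{wb_\beta\}$ is primitive in $\wt Q_0^\vee$,
and the reflection $s_b$ lies in $W_0$. So
$s_b(b')-b'\in\R b\cap\wt Q_0^\vee=\Z b$ for $b'\in\Sigma^\vee$.
Hence $\Sigma^\vee$ is a reduced root system, with dual $\Sigma$ and Weyl group $W_0$.
The elements of $\Sigma$ are multiples of restrictions of roots of $G$,
so none vanishes at a point where all $\beta\in\ov\Sm$ are positive.
These points therefore form a chamber, and the $c_\beta\beta$ are the simple roots.
\end{proof}

\begin{subsec}\label{ss:Kac}
Thus $\Wtil^\ssc=\wt Q_0^\vee\rtimes W_0$ is the affine Weyl group of $\Sigma$.
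Let $\Delta\subseteq V_0^\sss$ be its closed fundamental alcove.
The irreducible components $\Sigma^{(k)}$ correspond to the $\tau$-orbits of simple ideals of $\gl$.
Let $r_k\in\{1,2\}$ be the order of $\tau$ on the sum of the ideals in the $k$-th orbit,
and write the highest root of $\Sigma^{(k)}$ as $a_k=\sum m_\beta\beta$.
The vertices of the affine diagram $\Dtil^{(k)}$ are the $\beta\in\ov\Sm$ in this sum
and one more vertex $\beta_0=-a_k/r_k$, with $m_{\beta_0}=r_k$.
Put $\Dtil=\bigsqcup_k\Dtil^{(k)}$.

If $r_k=1$, this is the extended Dynkin diagram with its usual marks.
If $\tau$ swaps two ideals, it is the extended diagram of either, with the marks doubled.
In the remaining cases $\Dtil^{(k)}$ is the twisted affine diagram \cite[Table 6]{OV},
again with the marks doubled:
\[
\begin{array}{l|c|c|c}
\text{ideal}&\Sigma^{(k)}&(c_\beta)&(m_\beta)_{\beta\ne\beta_0}\\ \hline
\mathsf A_{2\ell}\ (\ell\ge1)&\mathsf C_\ell&(2,\dots,2,4)&(4,\dots,4)\\
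\mathsf A_{2\ell-1}\ (\ell\ge3)&\mathsf B_\ell&(2,\dots,2,1)&(2,4,\dots,4,2)\\
\mathsf D_{\ell+1}\ (\ell\ge2)&\mathsf C_\ell&(1,\dots,1,2)&(2,\dots,2)\\
\mathsf E_6&\mathsf F_4&(2,2,1,1)&(4,6,4,2)
\end{array}
\]
In particular, $r_k$ divides all the $m_\beta$ on $\Dtil^{(k)}$.

A \emph{Kac labeling} is a family $p=(p_\beta)_{\beta\in\Dtil}$ of nonnegative integers with
$\sum_{\beta\in\Dtil^{(k)}}m_\beta p_\beta=2$ for every $k$.
Let $\Km(\Dtil)$ be the set of Kac labelings.
Define $x(p)\in V_0^\sss$ by $\beta(x(p))=p_\beta/2$ for $\beta\in\ov\Sm$.
The alcove is given by $\beta\ge0$ and $a_k\le1$, and the remaining label
$p_{\beta_0}=(2-2a_k(x(p)))/r_k$ is an integer as soon as the others are.
So by (D), the map $p\mapsto x(p)$ gives bijections
\begin{equation}\label{e:alcove}
\Km(\Dtil)\isoto\Delta\cap\half P_0^\vee\isoto\half P_0^\vee\big/\Wtil^\ssc.
\end{equation}
By \eqref{e:wnu}, the group $\wt P_0^\vee/\wt Q_0^\vee$ acts on the last set by translations,
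and hence it acts on $\Km(\Dtil)$.
This is the action that \cite{BT1} lists in the form of symmetries of $\Dtil$.
\end{subsec}

\section{Diagonal cocycles}\label{s:cocycles}

\begin{subsec}
From now on we fix $q\in\Km(\Dtil)$ and put
\[ x_q=x(q),\qquad\theta=\theta_{x_q},\qquad\sigma=\theta\circ\sigma_c,\qquad\GG=(G,\sigma). \]
Since $\e(2x_q)$ is central, $\theta$ and $\sigma$ are involutions.
Every connected reductive $\R$-group arises in this way; see Remark \ref{r:all}. Set
\[ E=x_q+\half X_0^\vee,\qquad\Wtil=\wt X_0^\vee\rtimes W_0. \]
The affine action of $\Wtil$ on $V_0$ preserves $E$,
because $w(2x_q)-2x_q\in Q_0^\vee$ by \eqref{e:wnu}.
For $x\in E$, the element $z_x=\e(x-x_q)$ is fixed by $\sigma$ and has square $1$,
so it is a cocycle.
\end{subsec}

\begin{lemma}\label{l:Gauss}
Every cocycle is cohomologous to $z_x$ for some $x\in E$.
\end{lemma}

\begin{proof}
Let $z$ be a cocycle. The pairs $(g,h)$ with $gzh^{-1}\in UTU^-$ form
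a nonempty Zariski open subset of $G\times G$.
The pairs $(g,\sigma(g))$ are the real points for the real structure
$(g,h)\mapsto(\sigma(h),\sigma(g))$, so by (A) one of them lies in this subset.
Thus we may assume that $z=utv$ with $u\in U$, $t\in T$, $v\in U^-$.
Since $\sigma$ preserves $T$ and swaps $U$ with $U^-$, the equality
\[ utv=z=\sigma(z)^{-1}=\sigma(v)^{-1}\,\sigma(t)^{-1}\,\sigma(u)^{-1} \]
compares two Gauss decompositions. Hence $v=\sigma(u)^{-1}$ and $z\sim t$.

Write $t=\e(y+iy')$ with $y,y'\in V$; then $\sigma(t)=\e(\tau y-i\tau y')$.
The cocycle condition says that $\tau y'=y'$ and $\bar y\in\half X_0^\vee$.
For $s=\e((y+iy')/2)$ we get $t\sim s^{-1}t\,\sigma(s)=\e(\bar y)=z_{x_q+\bar y}$.
\end{proof}

\begin{lemma}\label{l:key}
For $\nu\in X^\vee$ and $w\in W_0$, put $g_{\nu,w}=\nu(-1)\,n_w\in K$.
Let $x,x'\in V_0$, and consider the following equation for $k\in K$:
\begin{equation}\label{e:key}
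k\,\e(x)\,\tau(k)^{-1}=\e(x').
\end{equation}
\begin{enumerate}
\item[\rm(i)] If $x'=wx+\bar\nu$, then $g_{\nu,w}$ is a solution.
\item[\rm(ii)] A solution in $Tn_w$ lies in $A\,g_{\nu,w}$ for some $\nu$ with $x'=wx+\bar\nu$.
\item[\rm(iii)] Any solution lies in $K_{x'}\,g_{\nu,w}$ for some $\nu,w$ with $x'=wx+\bar\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=\e(y)n_w$ with $y\in V$, the left side of \eqref{e:key} is $\e(wx+y-\tau y)$.
If $y=\nu/2$, then $y-\tau y=\bar\nu-\tau\nu$, which gives (i).

If this $k$ is a solution, then $\nu=(x'-wx)-(y-\tau y)$ lies in $X^\vee$.
The two brackets lie in the two eigenspaces of $\tau$.
Hence $\bar\nu=x'-wx$ and $(1-\tau)(y+\nu/2)=0$.
So $\e(y)=\e(y+\nu/2)\,\nu(-1)\in A\,\nu(-1)$, which is (ii).

Any solution $k$ conjugates $\theta_x$ to $\theta_{x'}$,
so $\Ad(k)(i\xi)\in\Lie K_{x'}$.
By (C) there is $h\in K_{x'}$ with $\Ad(hk)\xi\in V_0$.
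Then $hk$ is again a solution, and it lies in some $Tn_w$ by Lemma \ref{l:W0}.
Now (ii) gives (iii).
\end{proof}

\begin{theorem}\label{t:orbits}
The map $x\mapsto z_x$ induces a bijection $E/\Wtil\isoto\Ho^1(\R,\GG)$.
\end{theorem}

\begin{proof}
Suppose that $gz_x=z_{x'}\sigma(g)$, and write $g=k\exp Y$ as in (B). Then
\[ kz_x\cdot\exp\big(\Ad(z_x^{-1})Y\big)=z_{x'}\sigma(k)\cdot\exp\sigma(Y). \]
Both sides are polar decompositions, so $kz_x=z_{x'}\sigma(k)$.
For $k\in K$ we have $\sigma(k)=\e(x_q)\tau(k)\e(-x_q)$,
so this last equality is exactly \eqref{e:key}.
By Lemma \ref{l:key}, therefore, $z_x\sim z_{x'}$ if and only if $x'\in\Wtil\,x$.
Surjectivity is Lemma \ref{l:Gauss}.
\end{proof}

\section{Galois cohomology in terms of Kac labelings}\label{s:H1}

It remains to read Theorem \ref{t:orbits} in the coordinates \eqref{e:alcove}.

\begin{definition}[\cite{BT2}]
For $\lambda\in X_0$, write its restriction to $V_0^\sss$ as
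$\sum_{\beta\in\ov\Sm}l_\beta\beta$, and put $\langle\lambda,p\rangle=\sum l_\beta p_\beta$.
A \emph{reductive Kac labeling} is a pair
$(p,[m])\in\Km(\Dtil)\times M_0^\vee/2\wt\Lambda_0^\vee$ such that
\begin{equation}\label{e:cong}
\langle\lambda,p\rangle+\lambda(m)\equiv\langle\lambda,q\rangle\pmod\Z
\qquad\text{for all }[\lambda]\in X_0/(Q_0\oplus M_0).
\end{equation}
The set of these pairs is denoted by $\Km(\Dtil,\Lambda,X,\tau,q)$.
\end{definition}

The condition makes sense, because all three terms are integers for $\lambda\in Q_0\oplus M_0$,
and $2\wt\Lambda_0^\vee\subseteq X_0^\vee$. The finite abelian group
\[ F_0=\wt X_0^\vee\big/\big(\wt Q_0^\vee\oplus\wt\Lambda_0^\vee\big) \]
acts on $\Km(\Dtil)\times M_0^\vee/2\wt\Lambda_0^\vee$:
for $\nu\in X^\vee$, the class of $\bar\nu$ acts on $p$ through $\bar\nu_P$
as in \ref{ss:Kac}, and it adds $2\bar\nu_M$ to $m$. Put
\[ \nu_{p,q,m}=2x(p)-2x(q)+m\in P_0^\vee\oplus M_0^\vee. \]

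\begin{theorem}[{Borovoi and Timashev \cite[Theorem 7.14]{BT2}}]\label{t:H1}
A pair $(p,[m])$ is a reductive Kac labeling if and only if $\nu_{p,q,m}\in X_0^\vee$.
The set of reductive Kac labelings is $F_0$-stable, and there is a well-defined bijection
\[ \Km(\Dtil,\Lambda,X,\tau,q)/F_0\isoto\Ho^1(\R,\GG),\qquad
   (p,[m])\longmapsto\big[\nu_{p,q,m}(-1)\big]. \]
\end{theorem}

\begin{proof}
Since $\langle\lambda,p\rangle=\lambda(2x(p))$, condition \eqref{e:cong} says that
$\lambda(\nu_{p,q,m})\in\Z$ for all $\lambda\in X_0$. This is the first assertion.

By \eqref{e:wnu}, the subgroup $N=\Wtil^\ssc\times\wt\Lambda_0^\vee$ is normal in $\Wtil$,
with quotient $F_0$.
By \eqref{e:alcove} and the definition of the action,
the map $(p,[m])\mapsto x=x(p)+m/2$ is an $F_0$-equivariant bijection
\[ \Km(\Dtil)\times M_0^\vee/2\wt\Lambda_0^\vee\isoto
   \big(\half P_0^\vee\oplus\half M_0^\vee\big)\big/N. \]
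Here $x=x_q+\nu_{p,q,m}/2$. So the reductive Kac labelings correspond to the
$F_0$-stable subset $E/N$, and for them $z_x=\nu_{p,q,m}(-1)$.
As $(E/N)/F_0=E/\Wtil$, Theorem \ref{t:orbits} finishes the proof.
\end{proof}

\begin{remark}
The cocycle $\nu_{p,q,m}(-1)$, unlike its class, may depend on the representative $m$ of $[m]$.
This happens for $X^\vee=\Z^2$, $G=T$, with $\tau$ swapping the coordinates and $m=(1,1)$.
The map to cocycles in \cite[Theorem 7.14]{BT2} is thus to be read with representatives chosen.
\end{remark}

\begin{remark}\label{r:all}
Any real structure on $G$ is an inner twist of $\tau\circ\sigma_c$ for a suitable $\tau$.
Apply Theorem \ref{t:H1} to the adjoint group, with $x_q=0$.
It shows that the twisting cocycle is cohomologous to some $\e(x(p))$.
So the real structure is conjugate to $\theta_{x(p)}\circ\sigma_c$,
and Theorem \ref{t:H1} covers all connected reductive $\R$-groups.
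\end{remark}

\section{The component group}\label{s:pi0}

\begin{subsec}
Complex conjugation acts on $X^\vee$ as $-\tau$. So the zeroth Tate cohomology group
of the algebraic fundamental group $\pi_1^{\rm alg}\GG=X^\vee/Q^\vee$ is
\[ \Ho^0\pi_1^{\rm alg}\GG=
 \big\{\nu\in X^\vee\bigm|\nu+\tau\nu\in Q^\vee\big\}\big/\big(Q^\vee+(1-\tau)X^\vee\big). \]
It acts on $\Km(\Dtil)$ through $[\nu]\mapsto[\bar\nu]\in\wt P_0^\vee/\wt Q_0^\vee$;
note that here $\bar\nu=\bar\nu_P$.
Let $\GG^\ssc$ be the simply connected cover of $[\GG,\GG]$,
and let $\e^\ssc$ be the analogue of $\e$ for it. Following \cite{BT2}, define
\[ \phi\colon\Ho^0\pi_1^{\rm alg}\GG\to\Ho^1(\R,\GG^\ssc),\qquad[\nu]\mapsto[\e^\ssc(\nu_P)]. \]
\end{subsec}

\begin{theorem}[{Borovoi and Timashev \cite[Theorems 0.5 and 9.2]{BT2}}]\label{t:pi0}
The set $\ker\phi=\phi^{-1}[1]$ is the stabilizer of $q$, and in particular it is a subgroup.
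There is a canonical isomorphism $\psi\colon\ker\phi\isoto\pi_0\GG(\R)$.
\end{theorem}

\begin{proof}
\emph{The connecting map.}
Let $\wt G=G^\ssc\times\zl$ be the universal cover of $G$, where $\zl$ is the center of $\gl$.
Lift $\sigma$, $\tau$, and $\e$ to it, writing $\et$ for the lift of $\e$.
The kernel of the covering is $\et(X^\vee)\cong X^\vee/Q^\vee$,
and $\sigma$ acts on it as $\tau$.
For $g\in\GG(\R)$ with a lift $\tilde g$, write $\tilde g\,\sigma(\tilde g)^{-1}=\et(\nu)$.
Then $g\mapsto[\nu]$ is a canonical locally constant homomorphism, and it induces
\[ \delta\colon\pi_0\GG(\R)\to\Ho^0\pi_1^{\rm alg}\GG. \]
Its image consists of the $[\nu]$ for which $\et(\nu)$ is a coboundary in $\wt G$.
Every cocycle in the vector space $\zl$ is a coboundary, so this image is $\ker\phi$.
We show that the image is also the stabilizer of $q$, and that $\delta$ is injective.
Then we set $\psi=\delta^{-1}$.

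\emph{The image.}
If $k\exp Y\in\GG(\R)$, then $k\in K^\theta$ and $\sigma(Y)=Y$ by (B).
So every component of $\GG(\R)$ meets $K^\theta$,
which is the set of solutions of \eqref{e:key} for $x=x'=x_q$.
By Lemma \ref{l:key}, the components are represented by the real points $g_{\nu,w}$ with
\begin{equation}\label{e:fix}
wx_q+\bar\nu=x_q.
\end{equation}
For such a pair, $\nu+\tau\nu=2x_q-w(2x_q)\in Q^\vee$.
By (C), $n_w$ is the exponential of an element of $\kl^\tau$,
so it has a lift $\tilde n_w$ fixed by $\tau$ and $\sigma_c$.
For $\tilde g=\et(\nu/2)\,\tilde n_w$ we find
\[ \tilde g\,\sigma(\tilde g)^{-1}=\et\big(\nu/2+wx_q-\tau\nu/2-x_q\big)=\et(-\tau\nu)=\et(\nu). \]
Thus $\delta[g_{\nu,w}]=[\nu]$.
On the other hand, a class $[\nu]$ fixes $q$ if and only if $x_q\in\Wtil^\ssc(x_q+\bar\nu)$.
By \eqref{e:wnu}, this means that \eqref{e:fix} holds for some $w$
and some representative of the class. So the image of $\delta$ is the stabilizer of $q$.

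\emph{Injectivity.}
We first claim that if $a\in\Sigma$ and $a(x_q)\in\Z$,
then the reflection $s_a$ lies in the Weyl group of $(K_{x_q},A)$.
Write $a=w'(c_\beta\beta)$, where $\beta$ is the restriction of $\alpha\in\Sm$,
and put $v=\Ad(n_{w'})v_\alpha$.
The vector $v+\theta v$ is $\theta$-fixed and has weight $w'\beta$.
It is nonzero: if $\tau\alpha\ne\alpha$, its terms lie in different root spaces,
and if $\tau\alpha=\alpha$, then $c_\beta=1$ and $\theta v=\exp(2\pi i\,a(x_q))\,v=v$.
The claim follows from (C).

Now let \eqref{e:fix} hold with $[\nu]=0$. Then $\bar\nu\in\wt Q_0^\vee$,
so $x\mapsto wx+\bar\nu$ is an element of $\Wtil^\ssc$ fixing $x_q$.
By (D) and the claim, $w$ is induced by an element of $K_{x_q}$.
Hence the component of $g_{\nu,w}$ meets $T\cap K^\theta$.
By Lemma \ref{l:key}(ii) it contains some $\mu(-1)$ with $\bar\mu=0$,
and $[\mu]=\delta[\mu(-1)]=0$.
Thus $\mu\in\mu'+(1-\tau)X^\vee$ for some $\mu'\in Q^\vee$ with $\tau\mu'=-\mu'$.
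As $\tau$ permutes a basis of $Q^\vee$, we have $\mu'\in(1-\tau)Q^\vee$.
So $\mu=\eta-\tau\eta$ with $\eta\in X^\vee$,
and $\mu(-1)=\e(\bar\eta)\in A$ lies in the identity component.
\end{proof}

The proof gives the explicit formula $\psi[\nu]=[\nu(-1)\,n_w]$
for $\nu$ and $w$ satisfying \eqref{e:fix}.

\section{Examples}\label{s:ex}

\begin{subsec}
Let $G=\mathrm{GL}_n$, $\tau=1$, and $x_q=0$, so that $\GG(\R)=\mathrm U(n)$.
Cocycles are invertible Hermitian matrices, and Lemma \ref{l:Gauss} diagonalizes them.
Theorem \ref{t:orbits} reads $\Ho^1(\R,\GG)=(\half\Z/\Z)^n/S_n$,
which is Sylvester's law of inertia.
\end{subsec}

\begin{subsec}
Let $G=\mathrm{GL}_2$ and $\tau(g)=g/\det g$. Identify $V_0$ with $\R$ by the simple root.
Then $\Delta=[0,1]$, $E=x_q+\Z$, and $\Wtil$ consists of the maps $x\mapsto\pm x+n$, $n\in\Z$.
So $\Ho^1(\R,\GG)$ is trivial for every $q$.
The group $\Ho^0\pi_1^{\rm alg}\GG$ has order two and acts on $\Delta$ by $x\mapsto1-x$.
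For $x_q=\half$ we get $\mathrm{GL}_2(\R)$, with two components;
the second contains $\nu(-1)n_w$ for $\nu=(1,0)$ and $w\ne1$.
For $x_q=0$ or $1$ we get the multiplicative group of the quaternions, which is connected.
\end{subsec}

\end{document}
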